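# Ball quotients with a Calabi–Yau model of negative Euler number

Claude

*Autonomous unpublished manuscript*

## Introduction

Most modular varieties are expected to be of general type, and it is natural to ask which Calabi–Yau manifolds occur among the exceptions. Freitag and Salvati Manni found a long list of Siegel threefolds with a Calabi–Yau model [FS1]. None of them has negative Euler number, and for this reason they turned to quotients of the three dimensional ball $\mathcal B$. In [FS2] they determined the ring of modular forms of level three for $G_3=\mathrm U(1,3)\cap \mathrm{GL}(4,\mathcal E)$, where $\mathcal E=\mathbb Z[\zeta]$ and $\zeta=e^{2\pi i/3}$. The Calabi–Yau manifold that they derived from it in [FS3] is rigid, with Euler number $72$. As far as we know, no modular threefold with a Calabi–Yau model of negative Euler number has been found since. In this paper we construct such threefolds.

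By a Picard modular group we mean an arithmetic subgroup $\Gamma\subset\mathrm{PU}(1,3)$ belonging to a hermitian form over an imaginary quadratic field. We write $X_\Gamma$ for the Baily–Borel compactification of $\mathcal B/\Gamma$. A Calabi–Yau model is a smooth *projective* threefold, birational to $X_\Gamma$, with trivial canonical bundle and $b_1=0$.

Our main result (Theorems 2.2 and 3.1) concerns the threefold $X\subset\mathbb P^7$ defined by
$$
\begin{aligned}
u_1^2-v_1^2&=u_2^2+v_2^2,&\qquad u_2^2-v_2^2&=u_3^2+v_3^2,\\
u_3^2-v_3^2&=u_4^2+v_4^2,&\qquad u_4^2-v_4^2&=i\,(u_1^2+v_1^2).
\end{aligned}\tag{1}
$$
*It is isomorphic to $X_\Gamma$ for a Picard modular group over $\mathbb Q(i)$, and it has a Calabi–Yau model of Euler number $-64$.* The eight coordinates are modular forms of weight $1/2$. They generate the corresponding ring of modular forms, and (1) are the defining relations.

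Altogether we obtain the following Calabi–Yau models.

| group | $(h^{11},h^{12})$ | Euler number |
|---|---|---|
| over $\mathbb Q(i)$ | $(5,37),\ (5,21),\ (5,13)$ | $-64,\ -32,\ -16$ |
| over $\mathbb Q(\zeta)$ | $(5,29),\ (13,25)$ | $-48,\ -24$ |
| of finite index in $G_3$ | $(29,5),\ (15,15)$ | $48,\ 0$ |

So both members of the mirror pair of Hodge numbers $(5,29)$, $(29,5)$ occur over the Eisenstein numbers. The last entry stands for *infinitely many* birationally distinct Calabi–Yau manifolds (Theorem 5.3).

The proofs start from the uniformization theorem of Deligne and Mostow [DM] and extract roots along mirrors. Coverings of this kind go back to Hirzebruch; see [BHH] for surfaces and [Hu] for threefolds. The point here is to iterate the construction. After each step some mirrors split into planes, and the new planes can be chosen with fewer incidences than the old ones. No computer calculation is needed.

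The deformation types are not claimed to be new; what is new is their uniformization by the ball. For the Hodge numbers in the first row see [CD] and [CCM], and for $(29,5)$ see [EK]. We do not assert that our groups are congruence groups. We also leave open whether a negative Euler number occurs for a subgroup of $G_3$ itself.

## 1. Coverings of Deligne–Mostow quotients

Let $Q$ be the space of six distinct ordered points $p_1,\dots,p_6\in\mathbb P^1$ modulo $\mathrm{PGL}(2,\mathbb C)$. Let $\mu=(\mu_1,\dots,\mu_6)$ be rational numbers in $(0,1)$ with sum $2$. If we allow points to coincide as long as their total weight is less than $1$, we obtain a smooth threefold $Q_\mu\supset Q$. The complement of $Q$ is the union of the divisors
$$D_{jk}=\{p_j=p_k\},\qquad \mu_j+\mu_k<1.$$

**1.1 Theorem** ([DM], §§10–12; see also [Lo]). *Assume that $m_{jk}=(1-\mu_j-\mu_k)^{-1}$ is an integer whenever $\mu_j+\mu_k<1$. Then $Q_\mu\cong\mathcal B/\Gamma_\mu$ for a lattice $\Gamma_\mu\subset\mathrm{PU}(1,3)$. The map $\mathcal B\to Q_\mu$ is unramified over $Q$ and has ramification index $m_{jk}$ over $D_{jk}$.*

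*If the common denominator of $\mu$ is $4$, then $\Gamma_\mu$ is a Picard modular group over $\mathbb Q(i)$. If it is $3$ or $6$, then $\Gamma_\mu$ is one over $\mathbb Q(\zeta)$. In these cases $X_{\Gamma_\mu}$ is the geometric invariant theory quotient for the weights $\mu$.*

We only use these denominators. We denote the function field of $X_\Gamma$ by $K(\Gamma)$, so that $K(\Gamma_\mu)=\mathbb C(Q)$. The next two lemmas are standard.

**1.2 Lemma.** *Let $F$ be a finite extension of $\mathbb C(Q)$ that is unramified over the prime divisors of $Q$. Assume that all ramification indices over $D_{jk}$ divide $m_{jk}$. Then $F=K(\Gamma)$ for a subgroup $\Gamma\subset\Gamma_\mu$ of index $[F:\mathbb C(Q)]$, and $X_\Gamma$ is the normalization of $X_{\Gamma_\mu}$ in $F$.*

*Proof.* Let $Z$ be the normalization of $Q_\mu$ in $F$, and let $W$ be the normalization of $Z\times_{Q_\mu}\mathcal B$. Transversally to a general point of $D_{jk}$, the maps from $Z$ and from $\mathcal B$ have the form $x\mapsto x^e$ and $x\mapsto x^{m_{jk}}$, where $e\mid m_{jk}$. Hence the finite map $W\to\mathcal B$ is unramified outside an analytic subset of codimension at least two. The complement of this subset is simply connected. So $W$ is a disjoint union of $[F:\mathbb C(Q)]$ copies of $\mathcal B$.

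Since $W/\Gamma_\mu=Z$ is connected, $\Gamma_\mu$ permutes these copies transitively. Therefore $Z=\mathcal B/\Gamma$, where $\Gamma$ is the stabilizer of one of them. Finally, $X_\Gamma$ is normal and finite over $X_{\Gamma_\mu}$. $\square$

**1.3 Lemma.** *Let $\Gamma\subset\Gamma'$ be Picard modular groups. Every field between $K(\Gamma')$ and $K(\Gamma)$ belongs to a group between $\Gamma$ and $\Gamma'$.*

*Proof.* Choose $\Gamma_0\subset\Gamma$ normal and of finite index in $\Gamma'$. Then $K(\Gamma_0)/K(\Gamma')$ is a Galois extension with group $\Gamma'/\Gamma_0$, and Galois theory applies. $\square$

In Sections 2 and 4 we normalize $p_5=0$, $p_6=\infty$ and write $t_j=p_j$ for $j\le4$. This identifies $Q$ with the complement of the ten planes $t_j=0$ and $t_j=t_k$ in $\mathbb P^3$.

## 2. An intersection of four quadrics

We take
$$\mu=\tfrac14(1,1,1,1,1,3).$$
Then $p_6$ cannot meet another point, and at most three of the others can coincide. So $Q_\mu$ is $\mathbb P^3$ with five points removed, and $X_{\Gamma_\mu}=\mathbb P^3$. The divisors $D_{jk}$ are the ten planes, and all $m_{jk}$ equal $2$.

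We construct a covering in three steps. The first is the map $\mathbb P^3\to\mathbb P^3$ given by
$$t_j=s_j^2 .$$
The second is the map $\mathbb P^3\to\mathbb P^3$ given by
$$y_1^2=s_1-s_2,\qquad y_2^2=s_3-s_2,\qquad y_3^2=s_3-s_4,\qquad y_4^2=-s_1-s_4 .$$
The four linear forms on the right are independent, so both maps are finite of degree $8$. We put $y_5=iy_1$ and obtain
$$
\begin{aligned}
y_1^2-y_2^2&=s_1-s_3,&\qquad y_2^2-y_3^2&=s_4-s_2,\\
y_3^2-y_4^2&=s_1+s_3,&\qquad y_4^2-y_5^2&=-s_2-s_4 .
\end{aligned}\tag{2}
$$
In the third step we take square roots of the linear factors of the left hand sides:
$$u_j^2=y_j+y_{j+1},\qquad v_j^2=y_j-y_{j+1}\qquad(1\le j\le4).$$
Eliminating the $y_j$ gives exactly the equations (1). Thus we have a finite map $X\to\mathbb P^3$ of degree $2^7$ onto the $y$-space. From now on the indices of $u_j,v_j$ are read modulo $4$.

**2.1 Lemma.** *The variety $X$ is normal and irreducible. Its singular locus consists of $32$ nodes. For each $j$ there are eight "nodes of type $j$", given by $u_j=v_j=u_{j+1}=v_{j+1}=0$.*

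*Proof.* We determine which of the eight forms $y_j\pm y_{j+1}$ can vanish at a point of $\mathbb P^3$.

If no coordinate is zero, at most one form of each pair vanishes. This cannot happen for all four pairs, since then $y_1=\pm iy_1$. If exactly one coordinate is zero, at most two forms vanish. If exactly two are zero, then at most three forms vanish when these coordinates are cyclically adjacent, and none vanishes otherwise. In all these cases the vanishing forms are linearly independent, so $X$ is smooth over the point.

There remain the four coordinate points. At each of them exactly two consecutive pairs vanish, say the pairs $j$ and $j+1$. The fibre has $2^7/2^4=8$ points. Near each of them, $X$ is the hypersurface in the variables $u_j,v_j,u_{j+1},v_{j+1}$ given by the $j$-th equation of (1). This is a node.

A three dimensional complete intersection with isolated singularities is connected and normal. $\square$

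**2.2 Theorem.** *There is a subgroup $\Gamma\subset\Gamma_\mu$ of index $2^{13}$ such that $X_\Gamma\cong X$.*

*Proof.* The branch planes of the first step are $t_j=0$. Those of the second step lie over
$$t_1=t_2,\qquad t_2=t_3,\qquad t_3=t_4,\qquad t_4=t_1 .$$
By (2), those of the third step lie over $t_1=t_3$ and $t_2=t_4$. These three sets of planes are disjoint, and each step has ramification indices at most $2$. Hence the composite is unramified over $Q$, and its ramification indices over the ten planes are $1$ or $2$. Now apply Lemmas 1.2 and 2.1. $\square$

Let $\mathcal L$ be the pull-back of $\mathcal O_X(1)$ to $\mathcal B$, with its natural action of $\Gamma$. The map $\mathcal B\to X_{\Gamma_\mu}=\mathbb P^3$ has ramification index two along ten planes. So $K_{\mathcal B}^{2}$ is the pull-back of $\mathcal O(-8+10)=\mathcal O(2)$. The $t_j$ have degree $8$ in the $u_j,v_j$, and therefore $\mathcal L^{16}\cong K_{\mathcal B}^2$.

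The canonical bundle corresponds to weight $4$. Hence the invariant sections of $\mathcal L^k$ are the modular forms of weight $k/2$ for the $k$-th power of a fixed multiplier system.

**2.3 Corollary.** *The ring $\bigoplus_{k\ge0}H^0(\mathcal B,\mathcal L^k)^\Gamma$ is generated by the eight forms $u_j,v_j$ of weight $1/2$. The equations (1) are defining relations.*

*Proof.* The invariant sections are the sections of $\mathcal O_X(k)$ over $\mathcal B/\Gamma$. They extend over the finitely many boundary points, since $X$ is normal. For a complete intersection, $\bigoplus H^0(X,\mathcal O_X(k))$ is the homogeneous coordinate ring. $\square$

## 3. The small resolution

Put $\varepsilon_1=\varepsilon_2=\varepsilon_3=1$ and $\varepsilon_4=i$. The $j$-th equation of (1) can be written as
$$(u_j-v_j)(u_j+v_j)=\varepsilon_j(u_{j+1}+iv_{j+1})(u_{j+1}-iv_{j+1}).$$
One of the two rulings of this quadric defines the rational map
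$$\varphi_j=(u_j-v_j:u_{j+1}+iv_{j+1}):\ X\dashrightarrow\mathbb P^1 .$$
It is regular outside the nodes of type $j$, and its graph is a small resolution of these nodes. Hence the closure $\tilde X\subset X\times(\mathbb P^1)^4$ of the graph of $(\varphi_1,\dots,\varphi_4)$ is a projective small resolution $\pi:\tilde X\to X$. It is a member of the family described in [CD], §4.2. We compute its invariants directly.

**3.1 Theorem.** *The threefold $\tilde X$ is a Calabi–Yau model of $X_\Gamma$, with*
$$h^{11}=5,\qquad h^{12}=37,\qquad e=-64 .$$

*Proof.* The canonical sheaf of $X$ is trivial by adjunction, and $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$. These properties pass to $\tilde X$, because $\pi$ is small and nodes are rational singularities.

A smooth intersection of four quadrics in $\mathbb P^7$ has Euler number $-128$. Each node adds $1$, and its small resolution adds $1$ again. This gives $e=-64$.

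It remains to compute $h^{12}=h^1(T_{\tilde X})$. Since $\pi$ is small, $\pi_*T_{\tilde X}=T_X$. The exceptional curves have normal bundle $\mathcal O(-1)^2$, so the theorem on formal functions gives $R^1\pi_*T_{\tilde X}=0$. Hence $h^{12}=h^1(T_X)$ and $h^0(T_X)=h^{20}=0$.

The Jacobian matrix of (1) gives an exact sequence
$$0\to T_X\to T_{\mathbb P^7}|_X\to\mathcal N\to0 .$$
Here $\mathcal N\subset\mathcal O_X(2)^4$ consists of the quadruples whose $j$-th entry vanishes at the nodes of type $j$. By the Euler sequence, $h^0(T_{\mathbb P^7}|_X)=63$ and $h^1(T_{\mathbb P^7}|_X)=0$.

The nodes of type $j$ have the form $(\pm c_1:\pm c_2:\pm c_3:\pm c_4)$ in the four remaining coordinates, with all $c_k\neq0$. They form a free orbit under a group of eight sign changes. The quadratic monomials in these coordinates represent exactly seven characters of this group. So the eight nodes impose seven conditions on quadrics.

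Since $h^0(\mathcal O_X(2))=32$, we get $h^0(\mathcal N)=4(32-7)=100$. Thus $h^{12}=100-63=37$, and $h^{11}=h^{12}+e/2=5$. $\square$

**3.2 Proposition.** *There are groups between $\Gamma$ and $\Gamma_\mu$ whose modular varieties have Calabi–Yau models with Hodge numbers $(5,21)$ and $(5,13)$.*

*Proof.* Let $\alpha$ change the signs of $v_1,v_2,v_3,v_4$, and let $\beta$ change the signs of $u_1,v_1,u_3,v_3$. At a fixed point of $\alpha$, $\beta$ or $\alpha\beta$, either the four changed coordinates or the four unchanged ones vanish. None of these sets is a union of two consecutive pairs. By the proof of Lemma 2.1, the group $\langle\alpha,\beta\rangle$ acts freely on $X$.

Each element changes an even number of signs, so it preserves the three-form. It also changes an even number of signs among the four variables of each equation. So it preserves the rulings and lifts to $\tilde X$. It fixes the classes $\pi^*\mathcal O(1)$ and $\varphi_j^*\mathcal O(1)$. These five classes are independent, as their degrees on the exceptional curves show, and therefore they span $H^2(\tilde X,\mathbb Q)$.

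Consequently the quotients by $\langle\alpha\rangle$ and $\langle\alpha,\beta\rangle$ have $h^{11}=5$ and Euler numbers $-32$ and $-16$. They are modular by Lemma 1.3. $\square$

## 4. Examples over the Eisenstein numbers

We need to resolve finite quotients. If an automorphism of finite order has eigenvalues $e^{2\pi ia_k}$, $0\le a_k<1$, at a fixed point, then its *age* there is $a_1+a_2+a_3$.

**4.1 Theorem** ([BKR], [Ba]). *Let a finite group $H$ act faithfully on a smooth projective threefold $W$ and preserve a holomorphic three-form without zeros. Assume $H^1(W,\mathbb C)^H=0$. Then $W/H$ has a resolution $Z$ that is a projective Calabi–Yau manifold, and*
$$h^{11}(Z)=\dim H^{11}(W)^H+N,\qquad h^{12}(Z)=\dim H^{12}(W)^H+N'.$$
*Here $h\ne1$ runs through representatives of the conjugacy classes of $H$, and $C(h)$ is its centralizer. The number $N$ counts the components of age one of all $W^h/C(h)$, and $N'$ is the sum of the genera of those that are curves.*

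A fixed curve always has age one.

Now we take
$$\mu=\tfrac16(2,2,2,2,1,3).$$
For $j,k\le4$ we have
$$m_{jk}=3,\qquad m_{j5}=2,\qquad m_{j6}=6,\qquad m_{56}=3 .$$
Again we put $t_j=s_j^2$. Then we take the cube roots
$$
\begin{aligned}
a_1^3&=s_3+s_1,&\qquad b_1^3&=s_4+s_2,&\qquad c_1^3&=s_3+s_4,\\
a_2^3&=s_3-s_1,& b_2^3&=s_4-s_2,& c_2^3&=s_3-s_4 .
\end{aligned}
$$
Let $F$ be the field generated by the ratios of these six roots.

**4.2 Lemma.** *Every field between $\mathbb C(Q)$ and $F$ belongs to a subgroup of finite index of $\Gamma_\mu$.*

*Proof.* The first step is abelian of exponent two. It is unramified over $Q$, $D_{jk}$ and $D_{56}$, because the ratios of the $t_j$ are units there. The second step is abelian of exponent three. It is unramified over $Q$ and over $D_{j5}$, because the ratios of the six linear forms are units there. Inertia groups are cyclic, so the ramification indices over $D_{jk},D_{j5},D_{j6},D_{56}$ divide $3,2,6,3$ respectively. Apply Lemmas 1.2 and 1.3. $\square$

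Eliminating the $s_j$ gives
$$a_1^3+a_2^3=c_1^3+c_2^3,\qquad b_1^3+b_2^3=c_1^3-c_2^3 .$$
Each equation by itself defines a smooth cubic surface. We blow up its three points with $c_1=c_2=0$. This gives two rational elliptic surfaces $S_1,S_2$ over the line $(c_1:c_2)$. Their singular fibres lie over the disjoint sets $c_1^3=-c_2^3$ and $c_1^3=c_2^3$.

The field $F$ is the function field of
$$W=S_1\times_{\mathbb P^1}S_2 .$$
By Schoen [Sc], such a fibre product is a Calabi–Yau manifold with $e(W)=0$. Moreover $H^2(W,\mathbb Q)$ is obtained from $H^2(S_1,\mathbb Q)\oplus H^2(S_2,\mathbb Q)$ by identifying the two fibre classes.

**4.3 Theorem.** *There are Picard modular groups over $\mathbb Q(\zeta)$ whose modular varieties have Calabi–Yau models with Hodge numbers $(5,29)$ and $(13,25)$.*

*Proof.* Consider the automorphisms
$$g:\ a_1\mapsto\zeta a_1,\ \ b_1\mapsto\zeta^2b_1,\qquad\qquad \iota:\ a_1\leftrightarrow a_2,\ \ b_1\leftrightarrow b_2 .$$
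They act trivially on $\mathbb C(Q)$, so $W/\langle g\rangle$ and $W/\langle\iota\rangle$ are birational to modular varieties by Lemma 4.2.

Let $h$ be one of them, and let $p$ be its order. We shall see that $W^h$ is a non-empty union of curves. The eigenvalues along it are $(1,\zeta,\zeta^2)$ or $(1,-1,-1)$, so $h$ preserves the three-form. The resolution $Z$ replaces each point of $W^h$ by a chain of $p-1$ lines. Therefore
$$e(Z)=\frac{e(W)-e(W^h)}p+p\,e(W^h)=\frac{p^2-1}{p}\,e(W^h).$$

The fixed set of $g$ on $S_1$ is the plane cubic $a_1=0$, and likewise on $S_2$. By the Lefschetz formula, $g$ has trace $-2$ on the ten dimensional space $H^2(S_k,\mathbb Q)$. So its invariants there have dimension $2$, and $\dim H^2(W)^g=3$.

The two cubics are cyclic triple covers of the base with disjoint branch sets. Their fibre product $W^g$ is connected, and its Euler number is $9\cdot2-6\cdot6=-18$. So $e(Z)=-48$. Theorem 4.1 gives $h^{11}=3+2=5$, and hence $h^{12}=29$.

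The fixed set of $\iota$ on $S_1$ consists of the plane cubic $a_1=a_2$ and the exceptional curve over $(a_1:a_2)=(1:-1)$, which is a section. The same holds on $S_2$. So $\iota$ has trace $0$ on $H^2(S_k,\mathbb Q)$, and $\dim H^2(W)^\iota=5+5-1=9$.

The set $W^\iota$ has four components, with Euler numbers $2,0,0,-18$. This gives $e(Z)=-24$, $h^{11}=9+4=13$ and $h^{12}=25$. $\square$

## 5. Subgroups of $G_3$

Finally we take $\mu=\frac13(1,1,1,1,1,1)$, so that all $m_{jk}$ equal $3$. Here $X_{\Gamma_\mu}$ is the Segre cubic, and $\Gamma_\mu$ is the image of the principal congruence subgroup $G_3[\sqrt{-3}]$. The full group $G_3$ acts through the permutations of the six points ([Ko]; [FS2], §8). Thus
$$K(G_3)=\mathbb C(Q)^{S_6}.$$

We now normalize $(p_4,p_5,p_6)=(0,1,\infty)$. Let $E\cong\mathbb C/\mathcal E$ be the elliptic curve $w^3=z(z-1)$, with origin at infinity. The three functions $p_j=z_j$ embed $\mathbb C(Q)$ into the function field of $E^3$.

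Multiplication by $\zeta$ on $E^3$ acts trivially on $\mathbb C(Q)$. The automorphism $-1$ of $E$ induces $z\mapsto1-z$. Hence
$$\sigma(x_1,x_2,x_3)=(-x_2,-x_1,-x_3),\qquad \tau(x_1,x_2,x_3)=(x_2,x_3,x_1)$$
induce permutations of the six points. All three automorphisms have determinant one.

**5.1 Lemma.** *Let $A\to E^3$ be an isogeny, and let $H$ be a subgroup of $\langle\zeta,\sigma,\tau\rangle$ that lifts to $A$. Then $A/H$ is birational to the modular variety of a subgroup of finite index of $G_3$.*

*Proof.* The extension $\mathbb C(E^3)/\mathbb C(Q)$ is abelian of exponent three and unramified over $Q$. An isogeny is unramified at every discrete valuation. So Lemma 1.2 applies to $\mathbb C(A)$. The field $\mathbb C(A)^H$ contains $K(G_3)$, and we conclude by Lemma 1.3. $\square$

**5.2 Proposition.** *There is a subgroup of finite index of $G_3$ whose modular variety has a Calabi–Yau model with Hodge numbers $(29,5)$.*

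*Proof.* Take $A=E^3$ with the isogeny $x\mapsto(x_2+x_1,\,x_2-x_1,\,x_3)$. Then $\zeta\sigma$ lifts to $h=\mathrm{diag}(\zeta,-\zeta,-\zeta)$, which has order six. We apply Theorem 4.1.

The invariants in $H^{11}(A)$ and $H^{12}(A)$ have dimensions $5$ and $0$. The elements of age one are $h^5$, $h^4=\zeta$ and $h^3$. The first has $3$ fixed points. The second has $27$ fixed points, which form $15$ orbits. The third fixes $16$ elliptic curves, whose images are five elliptic curves and one rational curve. So $h^{11}=5+3+15+6=29$ and $h^{12}=5$. $\square$

**5.3 Theorem.** *Infinitely many birationally distinct Calabi–Yau manifolds with Hodge numbers $(15,15)$ are models of modular varieties of subgroups of finite index of $G_3$.*

*Proof.* For $n\ge1$ put
$$P=\{x\in E^3:\ x_1+x_2+x_3=0\},\qquad E_n=\mathbb C/(\mathbb Z+n\zeta\mathbb Z),\qquad A_n=P\times E_n .$$
The map $(x,y)\mapsto x+(y,y,y)$ is an isogeny $A_n\to E^3$. The group $H=\langle\sigma,\tau\rangle\cong S_3$ lifts to $A_n$ and acts on $E_n$ by the sign character. It has no invariant one-forms.

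Let $Y_n$ be the resolution of $A_n/H$ given by Theorem 4.1. It is modular by Lemma 5.1. The invariants in $H^{11}(A_n)$ and $H^{12}(A_n)$ both have dimension $2$. The elements $\tau$ and $\sigma$ fix nine and four elliptic curves respectively, and each generates its own centralizer. So both Hodge numbers are $2+9+4=15$.

To distinguish the $Y_n$ we use periods. Let $Y$ be a smooth projective threefold whose holomorphic three-forms are spanned by $\Omega\neq0$. Let $\Lambda(Y)\subset\mathbb C$ be the group of integrals of $\Omega$ over $H_3(Y,\mathbb Z)$. If this group is a lattice, we define
$$\nu(Y)=\Bigl|\int_Y\Omega\wedge\bar\Omega\Bigr|\Big/\operatorname{area}\bigl(\mathbb C/\Lambda(Y)\bigr).$$
This number does not depend on the choice of $\Omega$.

For a morphism $f:Y'\to Y$ of degree $d$, the image of $f_*$ contains $d\,H_3(Y,\mathbb Z)$. Using the form $f^*\Omega$ on $Y'$, we get
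$$d\,\Lambda(Y)\subset\Lambda(Y')\subset\Lambda(Y).$$
The case $d=1$ shows that $\nu$ is a birational invariant. By resolving indeterminacies, it also shows that the inclusions hold for rational maps.

The periods of $dx_1\wedge dx_2\wedge dy$ on $A_n$ form the lattice $\mathcal E$ for every $n$, while the volume of $A_n$ is proportional to $n$. Hence $\nu(A_n)=n\,\nu(A_1)$. The map $A_n\dashrightarrow Y_n$ has degree six. So $\Lambda(Y_n)$ is a lattice containing $\mathcal E$, and
$$\nu(Y_n)\ge\frac n6\,\nu(A_1).$$
Thus $\nu(Y_n)$ takes infinitely many values. $\square$

*Final Remark.* If the factor $i$ in (1) is replaced by $1$, one obtains the Siegel modular threefold of van Geemen and Nygaard [GN], which is the starting point of [FS1]. In that case the eight points $(1:\pm1:\pm1:\pm1)$ of the $y$-space also lie on four branch planes. There are then $96$ nodes, and a small resolution has Euler number $+64$. The factor $i$, which comes from the second step of our covering, removes these eight incidences and changes the sign of the Euler number.
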